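\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Part}{{\rm Part}}
\newcommand{\Ram}{{\mathcal R}am}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\concat}{\mathbin{{}^\smallfrown}}
\newcommand{\st}{\mid}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}


\begin{document}

\title{Two-cardinal Ramseyness without supercompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, relative to a supercompact limit of supercompact cardinals, that a cardinal $\kappa$ which is not even $\kappa^+$-supercompact can satisfy Jech's partition property on $P_\kappa\lambda$ for every $\lambda\geq\kappa$. Indeed, in our model every $P_\kappa\lambda$ carries a fine measure for which all colorings of finite chains have homogeneous sets of measure one. We also answer a question of Cody and White by showing that their two Ramsey operators agree on all ideals extending the nonstationary ideal. By our main result, on the ideal of non-cofinal sets these operators define different large cardinal notions.
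\end{abstract}

\subjclass[2020]{Primary 03E55; Secondary 03E02, 03E35}

\maketitle

\section{Introduction}

Rowbottom's theorem states that if $W$ is a normal measure on $\kappa$, then every function $f:[\kappa]^{<\omega}\to 2$ has a homogeneous set in $W$. In the one-cardinal setting, partition properties of this kind can be converted back into normality. Every measure on $\kappa$ projects to a normal one, and a cardinal at which all $2$-colorings of finite sets have unbounded homogeneous sets also has such homogeneous sets for regressive colorings. It is natural to ask whether the same happens on $P_\kappa\lambda$, where normality is what distinguishes supercompactness from strong compactness.

Jech \cite{Jech} introduced the relevant partition property. We say that $\Part(\kappa,\lambda)$ holds if for every $2$-coloring of the pairs $x\subsetneq y$ in $P_\kappa\lambda$ there is a cofinal $H\subseteq P_\kappa\lambda$ on which the coloring is constant. Menas \cite{Menas76} proved that if $\kappa$ is supercompact, then every $P_\kappa\lambda$ carries a normal fine measure containing a homogeneous set for each such coloring. In the other direction, Magidor \cite{Magidor} showed that if \emph{stationary} homogeneous sets exist for all $\lambda$, then $\kappa$ is supercompact, and Matet \cite{MatetSC} showed that if $\Part(\kappa,\lambda)$ holds for all $\lambda$, then $\kappa$ is strongly compact. Thus the assertion that $\Part(\kappa,\lambda)$ holds for all $\lambda$ lies between supercompactness and strong compactness. To our knowledge, it has remained open whether it implies supercompactness.

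For a bounded range of $\lambda$ one can obtain homogeneous sets by genericity, with no use of normality. This idea is due to Galvin when $\kappa=\omega$ (see \cite{JS}), and was developed for uncountable $\kappa$ by Shioya \cite{Shioya} and Matet \cite{MatetCov}. It produces homogeneous sets inside \emph{every} cofinal set, and for that reason it cannot work for all $\lambda$ at once: by a theorem of Abe (see the introduction of \cite{MatetCov}), this hereditary property fails whenever $\kappa$ is strongly compact and $\lambda>\kappa$ is a strong limit of cofinality less than $\kappa$.

The same issue arises for the two-cardinal Ramsey operators of Cody and White \cite{CW}, studied further by Cody, Lambie-Hanson and Zhang \cite{CLHZ}. The operator $\Ram$ is defined using $2$-colorings, whereas $\Ram_\prec$ is defined using regressive functions and so has normality built in. Cody and White left open whether $\Ram(I)=\Ram_\prec(I)$ when $I$ extends the nonstationary ideal.

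In this article we show that \emph{the partition property for all $\lambda$ does not imply supercompactness}. This remains true if we color chains of all finite lengths with any number of colors less than $\kappa$, and require the homogeneous sets to belong to a fixed fine measure on $P_\kappa\lambda$ (Theorem \ref{main} and Corollary \ref{maincor}). We also give a positive answer to the question of Cody and White (Theorem \ref{operators}). Together, these results show that $2$-colorings recover normality when the homogeneous sets are stationary, and can fail to recover it when they are only cofinal.

\section{Two-cardinal partition properties associated to measures and ideals}

\subsection{Fine measures and selectivity}

Throughout this section $\kappa$ is inaccessible and $\lambda\geq\kappa$. We write $I_{\kappa,\lambda}$ and $\NS_{\kappa,\lambda}$ for the ideals of non-cofinal and of nonstationary subsets of $P_\kappa\lambda$. We let $x\prec y$ mean that $x\subseteq y$ and $|x|<|y\cap\kappa|$; notice that this implies $x\subsetneq y$. For $\lhd\in\{\subsetneq,\prec\}$, let $[S]^n_\lhd$ be the set of $\lhd$-increasing $n$-tuples from $S$, and let $[S]^{<\omega}_\lhd=\bigcup_n[S]^n_\lhd$. A set $H\subseteq S$ is \emph{homogeneous} for a function on $[S]^{<\omega}_\lhd$ if the function is constant on each $[H]^n_\lhd$. A \emph{fine measure} on $P_\kappa X$ is a $\kappa$-complete ultrafilter containing $\{y\st\xi\in y\}$ for every $\xi\in X$.

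\begin{definition}
A fine measure $U$ on $P_\kappa X$ is \emph{selective} if for every sequence $\langle A_x\st x\in P_\kappa X\rangle$ of members of $U$ there is an $H\in U$ such that $y\in A_x$ whenever $x,y\in H$ and $x\subsetneq y$.
\end{definition}

This is a form of Menas's partition property for measures \cite{Menas76}. Rowbottom's argument applies to it as follows.

\begin{proposition}\label{rowbottom}
If $U$ is a selective fine measure on $P_\kappa\lambda$ and $\gamma<\kappa$, then every $F:[P_\kappa\lambda]^{<\omega}_{\subsetneq}\to\gamma$ has a homogeneous set in $U$.
\end{proposition}

\begin{proof}
For each $n$, define $F_n(c)$ for chains $c$ of length at most $n$ by downward recursion. If $c$ has length $n$, let $F_n(c)=F(c)$. Otherwise let $F_n(c)$ be the value taken by $F_n(c\concat y)$ for $U$-almost all $y$. For each finite chain $c$, the set $B_c$ of all $y$ above $c$ such that $F_n(c\concat y)=F_n(c)$ for every $n>|c|$ belongs to $U$. Let $A_x$ be the intersection of the $B_c$ over the fewer than $\kappa$ chains $c$ ending in $x$, and let $H$ be given by selectivity. Then $F$ has constant value $F_n(\emptyset)$ on $[H\cap B_\emptyset]^n_\subsetneq$.
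\end{proof}

\subsection{Comparing the two Ramsey operators}

A function $f:[S]^{<\omega}_\prec\to P_\kappa\lambda$ is \emph{$\prec$-regressive} if $f(x_1,\ldots,x_n)\prec x_1$ for every chain; we always permit the value $\emptyset$. For an ideal $I\supseteq I_{\kappa,\lambda}$, Cody and White \cite{CW} put $S\in\Ram(I)^+$ if every $f:[S]^{<\omega}_\prec\to2$ has a homogeneous set in $I^+$. They put $S\in\Ram_\prec(I)^+$ if the same holds for every $\prec$-regressive $f$.

\begin{theorem}\label{operators}
If $I\supseteq\NS_{\kappa,\lambda}$ is an ideal on $P_\kappa\lambda$, then $\Ram(I)=\Ram_\prec(I)$.
\end{theorem}

\begin{proof}
Coding two colors by $\emptyset$ and $\{0\}$, on chains whose first entry contains $\omega$, shows that $\Ram_\prec(I)^+\subseteq\Ram(I)^+$. For the converse, suppose $S\in\Ram(I)^+$.

Any countably many colorings $c_k:[S]^{n_k}_\prec\to2$ have a common homogeneous set in $I^+$. Indeed, choose distinct $l_k\geq n_k$ and color each chain of length $l_k$ by applying $c_k$ to its first $n_k$ entries. This works because every chain in a cofinal set can be extended.

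For a function $g$ on $[S]^n_\prec$, let $c_g$ color $a\concat b\in[S]^{2n}_\prec$ according to whether $g(a)=g(b)$. Suppose $H$ is stationary and homogeneous for $c_g$. If the homogeneous color is ``equal'', then $g$ is constant on $[H]^n_\prec$, since any two chains lie below a common third. Moreover, the color must be ``equal'' if $g(a)\in a_1$ for all $a\in[H]^n_\prec$, where $a_1$ is the first entry of $a$. To see this, choose for each $x\in H$ a chain $a^x\in[H]^n_\prec$ starting at $x$. By pressing down, $g(a^x)$ is constant on a cofinal set, which contains $x$ and $y$ such that $a^x\concat a^y$ is a chain.

Now let $f$ be $\prec$-regressive. For $n\geq1$ let $f_n=f\res[S]^n_\prec$, and let $o_n(a)$ be the order type of $f_n(a)$. Suppose $a\concat b\in[S]^{2n}_\prec$. If $f_n(a)$ and $f_n(b)$ are distinct and have the same order type, let $d_n(a\concat b)$ be the first position at which their increasing enumerations differ, and let $v_n(a\concat b)$ be the element of $f_n(a)$ in that position. Otherwise let both values be $0$.

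Choose $H\in I^+$ homogeneous for all of $c_{f_n},c_{o_n},c_{d_n},c_{v_n}$. Since $I\supseteq\NS_{\kappa,\lambda}$, we may assume that $x\cap\kappa$ is an infinite ordinal for all $x\in H$. Then $o_n$, $d_n$ and $v_n$ send each chain from $H$ to an element of its first entry, so they are constant on chains from $H$. If $c_{f_n}$ took the color ``different'', then for $a\concat b\concat c\in[H]^{3n}_\prec$ the equations $d_n(a\concat b)=d_n(b\concat c)$ and $v_n(a\concat b)=v_n(b\concat c)$ would say that $f(a)$ and $f(b)$ agree in position $d_n(a\concat b)$. This is absurd, so $H$ is homogeneous for $f$.
\end{proof}

The next fact is essentially due to Magidor \cite{Magidor}. We include a proof of the form we need.

\begin{proposition}\label{magidor}
If $\mu\geq\kappa$, $\lambda\geq2^{\mu^{<\kappa}}$ and $P_\kappa\lambda\in\Ram_\prec(I_{\kappa,\lambda})^+$, then $\kappa$ is $\mu$-supercompact.
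\end{proposition}

\begin{proof}
Let $\langle g_\xi\st\mu\leq\xi<\lambda\rangle$ list the choice functions on $P_\kappa\mu\setminus\{\emptyset\}$. For $\omega\subseteq x\prec y$, let $f(x,y)=\{\xi,g_\xi(x\cap\mu)\}$, where $\xi\in x\setminus\mu$ is least with $g_\xi(x\cap\mu)\neq g_\xi(y\cap\mu)$, if there is such a $\xi$. Let all other values of $f$ be $\emptyset$. Take a cofinal homogeneous $H$ whose members contain $\omega$. For $x\prec y\prec z$ in $H$, the equation $f(x,y)=f(y,z)$ is possible only if both sides are empty. Hence the fine $\kappa$-complete filter generated by the sets $\{y\cap\mu\st x\prec y\in H\}$, for $x\in H$, makes every choice function constant. It is therefore a normal ultrafilter.
\end{proof}

\section{A forcing associated to a measure on $\kappa$}

Menas \cite{Menas75} showed that a measurable limit $\kappa$ of strongly compact cardinals is strongly compact by averaging fine measures $U_\nu$, for $\nu<\kappa$, over a measure $W$ on $\kappa$. If $A_x$ belongs to the average, then $A_x\in U_\nu$ for $W$-almost all $\nu$, but the exceptional set of $\nu$ depends on $x$. This obstructs the diagonal intersection needed for selectivity. We will instead use measures $U_\nu$ that concentrate, apart from some marker points, on subsets of generic sets $Z_\nu$. We will also add large families of sets $x$ such that $x\not\subseteq Z_\nu$ whenever $\nu$ is exceptional for $x$. The objects $Z_\nu$ and $U_\nu$ will live in auxiliary extensions of the final model, which will see only their behavior modulo $W$.

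The use of an auxiliary extension to restore a large cardinal goes back to Kunen \cite{Kunen}. Ultrafilters from a family of such extensions are averaged over a measure in work of Lambie-Hanson, Rinot and Zhang \cite{LRZ}. The mixing of names in Lemma \ref{mixing} is in the style of Mitchell \cite{Mitchell}.

\subsection{Conditions and their orderings}

Fix a normal measure $W$ on $\kappa$, and let $\Omega$ be the least inaccessible limit of inaccessible cardinals above $\kappa$. Let $\Theta$ consist of $\kappa^+$, the inaccessible cardinals in $(\kappa,\Omega)$, and the cardinals $\delta^+$ where $\delta\in(\kappa,\Omega)$ is a limit of inaccessible cardinals. Each such $\delta$ is singular. We call the members of $\Theta$ \emph{levels}, and we call $\kappa^+$ and the inaccessible levels \emph{successor levels}. For $\theta\in\Theta$, let $\theta'$ be the next level, which is inaccessible, and let $\theta^-=\sup(\{\kappa\}\cup(\Theta\cap\theta))$. The intervals $[\theta^-,\theta)$ partition $[\kappa,\Omega)$.

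Let $S_\theta$ be the set of nonempty $x\subseteq[\kappa,\theta)$ of size less than $\kappa$ which are not contained in a smaller level. All of these objects are computed in $V$. We write
\[x\subseteq^*D\quad\text{if}\quad x\setminus\xi\subseteq D\text{ for some }\xi\in x.\]
If $\mu\leq\theta$ is a successor level and $x\in S_\theta$, then $x\not\subseteq\mu^-$, so whether $x\subseteq^*D$ depends only on $D\setminus\mu^-$.

By recursion on $\alpha\leq\Omega$ we define a set $\A_\alpha$ carrying preorders $\leq^i$, for $i\in\kappa\cup\{*\}$. We write $\PP^i_\alpha=(\A_\alpha,\leq^i)$, and $\Vdash^i$ for its forcing relation. As part of the recursion, Lemma \ref{mixing} will show that the identity is a projection from $\PP^\nu_\alpha$ to $\PP^*_\alpha$. Thus the $\leq^*$-upward closure $G$ of a $\PP^\nu_\alpha$-generic filter $G^\nu$ is $\PP^*_\alpha$-generic, and we use it to interpret $\PP^*_\alpha$-names in $V[G^\nu]$. Names for subsets of a set $T\in V$ are taken to be subsets of $\{\check t\st t\in T\}\times\A_\alpha$.

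\begin{definition}\label{conditions}
A condition $p\in\A_\alpha$ is a function whose domain is a subset of $[\kappa^+,\alpha)$, is bounded in $\Omega$, and satisfies $|\dom(p)\cap[\theta,\theta')|<\theta$ for every level $\theta$. Its values are as follows.
\begin{enumerate}
\item[(a)] At a level $\theta$, it specifies a \emph{height} $f^p(\theta)\in[\theta^-,\theta)$ and, for each $\nu<\kappa$, a $\PP^\nu_\theta$-name $\dot z^p_{\theta,\nu}$ for a subset of $[\theta^-,f^p(\theta))$.
\item[(b)] At $a\in(\theta,\theta')$, it specifies an ordinal $e^p_a<a$, a $\PP^*_a$-name $\dot h^p_a$ for a subset of $S_\theta$ and, for each $\nu<\kappa$, a $\PP^\nu_a$-name $\dot R^p_{a,\nu}$ for a subset of $S_\theta$.
\end{enumerate}
Outside $\dom(p)$ we read $f^p(\theta)$ as $\theta^-$, and $\dot z^p_{\theta,\nu}$ and $\dot h^p_a$ as empty. Let
\[D^p=\bigcup_{\theta\in\Theta}[\theta^-,f^p(\theta)).\]
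Let $\dot Z_\nu$ name the union of the sets $z^p_{\theta,\nu}$ for $p\in G^\nu$ and $\theta\in\Theta$.

Let $E(q,p)$ be the set of $\nu<\kappa$ such that $\dom(p)\subseteq\dom(q)$ and the following hold for all $\theta\in\dom(p)\cap\Theta$ and all $a\in\dom(p)\setminus\Theta$.
\begin{enumerate}
\item $f^p(\theta)\leq f^q(\theta)$ and $q\res\theta\Vdash^\nu\dot z^q_{\theta,\nu}\cap f^p(\theta)=\dot z^p_{\theta,\nu}$.
\item The conditions $p$ and $q$ have the same ordinal $e_a$ and the same sequence $\langle\dot R_{a,\rho}\st\rho<\kappa\rangle$, and
\[q\res a\Vdash^*\dot h^p_a\subseteq\dot h^q_a\ \land\ (\forall x\in\dot h^q_a\setminus\dot h^p_a)\,(x\subseteq^*D^q\land x\not\subseteq^*D^p).\]
\item $q\res a\Vdash^\nu(\forall x\in\dot h^q_a\setminus\dot h^p_a)\,(x\subseteq^*\dot Z_\nu\rightarrow x\in\dot R^p_{a,\nu})$.
\end{enumerate}
We put $q\leq^*p$ if $E(q,p)\in W$, and $q\leq^\nu p$ if $\nu\in E(q,p)\in W$.
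\end{definition}

We also write $q\leq p$ if $E(q,p)=\kappa$, and $q\leq_\mu p$ if in addition $q\res\mu=p\res\mu$. We omit the subscript $\alpha$ when $\alpha=\Omega$. The final model will be obtained by forcing with $\PP^*$.

These relations are clearly reflexive. For transitivity, suppose $r\leq^\nu q\leq^\nu p$. Then $r\res a\leq^\nu q\res a$ for all $a$, and $D^p\subseteq D^q\subseteq D^r$. A member of $h^r_a\setminus h^p_a$ lies in $h^r_a\setminus h^q_a$ or in $h^q_a\setminus h^p_a$. It follows that $\nu\in E(r,p)$. Thus $E(r,p)\supseteq E(r,q)\cap E(q,p)$ whenever $r\leq^*q\leq^*p$, and all of the relations are transitive.

Adding new coordinates to $p$ gives a condition $q\leq p$. So does raising a height and end-extending the corresponding names $\dot z_{\theta,\nu}$. If $r\in\A_a$ and $r\leq^*p\res a$, then $r\concat p=r\cup p\res[a,\Omega)$ is a condition, $r\concat p\leq r$, and $E(r\concat p,p)\supseteq E(r,p\res a)$. Hence $\PP^i_a$ is a complete suborder of $\PP^i_\alpha$ for $a\leq\alpha$, with restriction as a projection.

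\subsection{Mixing, closure and distributivity}

\begin{lemma}\label{mixing}
Suppose $\mu$ is a successor level and $q\leq^*p$ in $\A_\alpha$. There is a $p'\leq_\mu p$ such that, for each $i\in E(q,p)\cup\{*\}$, every common $\leq^i$-extension of $p'$ and $q\res\mu$ is a $\leq^i$-extension of $q$.

In particular, taking $\mu=\kappa^+$, there is a $p'\leq p$ with $p'\leq^iq$ for all such $i$. Hence the identity is a projection from each $\PP^\nu_\alpha$ to $\PP^*_\alpha$.
\end{lemma}

\begin{proof}
Let $r=q\res\mu$ and $E=E(q,p)$. Put $p'\res\mu=p\res\mu$. From $\mu$ on, let $p'$ be the same as $q$, except that we use names for the following sets:
\[
h^{p'}_a=\begin{cases}h^q_a&\text{if $r\in G$,}\\ h^p_a&\text{otherwise,}\end{cases}
\qquad
z^{p'}_{\theta,\nu}=\begin{cases}z^q_{\theta,\nu}&\text{if $\nu\in E$ and $r\in G^\nu$,}\\ z^p_{\theta,\nu}&\text{otherwise.}\end{cases}
\]
Since $D^{p'}\setminus\mu^-=D^q\setminus\mu^-$, the sets $D^{p'}$ and $D^q$ are interchangeable in clause (2) at coordinates above $\mu$.

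Suppose $t\leq^*p'$ and $t\leq^*r$, and let $\nu\in E\cap E(t,p')\cap E(t,r)$. Below $\mu$, the clauses for $\nu\in E(t,q)$ are those for $\nu\in E(t,r)$. From $\mu$ on, they follow from those for $\nu\in E(t,p')$, because the restrictions of $t$ force the first alternatives above. So $\nu\in E(t,q)$, which proves the assertion about common extensions. The same argument applies to restrictions. Thus, for $a\geq\mu$ and $i\in E\cup\{*\}$, a $\PP^i_a$-generic filter containing $p'\res a$ and $r$ contains $q\res a$.

It remains to show that every $\nu<\kappa$ is in $E(p',p)$. Only coordinates from $\mu$ on need attention. Clause (1) follows from $\nu\in E(q,p)$ in the first alternative, and is trivial in the second. Likewise, clause (2) follows from $q\leq^*p$ if $r\in G$, and is trivial otherwise.

For clause (3), let $a\in\dom(p)\cap(\theta,\theta')$ with $\theta\geq\mu$, let $G^\nu$ be generic containing $p'\res a$, and let $x\in h^{p'}_a\setminus h^p_a$. Then $r\in G$, so $q\res a\in G$ and $x\in h^q_a$. Hence $x\subseteq^*D^q$ and $x\not\subseteq^*D^p$. If $\nu\in E$ and $r\in G^\nu$, then $q\res a\in G^\nu$, and clause (3) for $q$ and $p$ applies to $x$. Otherwise, the definition of $p'$ gives
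\[Z_\nu\cap D^q\cap[\mu^-,\theta)\subseteq D^p.\]
In that case $x\not\subseteq^*Z_\nu$, and clause (3) holds vacuously.
\end{proof}

The \emph{union} of a directed family of conditions is obtained by taking the union of the domains, the suprema of the heights, and the unions of the names $\dot z_{\theta,\nu}$ and $\dot h_a$, while keeping $e_a$ and the $\dot R_{a,\nu}$.

\begin{lemma}\label{closure}
Suppose $\mu$ is a successor level, $B\in W$, and $\mathcal D\subseteq\A_\alpha$ consists of fewer than $\mu$ conditions with the same restriction to $\mu$. Suppose that for all $p,q\in\mathcal D$ there is an $r\in\mathcal D$ with $B\subseteq E(r,p)\cap E(r,q)$. Then the union $u$ of $\mathcal D$ is a condition, and $B\subseteq E(u,p)$ for all $p\in\mathcal D$.

Consequently, $\leq_\mu$-decreasing sequences of length less than $\mu$ have $\leq_\mu$-lower bounds, and each $\PP^i_\alpha$ is $\kappa$-directed closed, with unions as lower bounds.
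\end{lemma}

\begin{proof}
Since $\Omega$ and all levels $\theta\geq\mu$ are regular, $u$ is a condition. We verify the clauses by induction on the coordinate $a$, for all $p\in\mathcal D$ simultaneously. By the inductive hypothesis, for $i\in B\cup\{*\}$, a $\PP^i_a$-generic filter containing $u\res a$ contains $r\res a$ for all $r\in\mathcal D$. By directedness, each member of $h^u_a$ (or of $z^u_{a,\nu}$, if $a$ is a level and $i=\nu$) then belongs to $h^r_a$ (or $z^r_{a,\nu}$) for some $r\in\mathcal D$ with $B\subseteq E(r,p)$. Since $D^r\subseteq D^u$, the clauses for $u$ and $p$ follow from those for $r$ and $p$.

For decreasing sequences take $B=\kappa$. For a $\leq^i$-directed family of size less than $\kappa$, take $\mu=\kappa^+$ and let $B$ be the intersection of the sets $E(r,p)$ with $r\leq^ip$ in the family.
\end{proof}

\begin{lemma}\label{reduction}
\mbox{}
\begin{enumerate}
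\item Given $p\in\A_\alpha$ and $\kappa$ many sets, each dense open in some $\PP^i_\alpha$, there is a $q\leq p$ in all of them. In particular, no $\PP^i$ adds $\kappa$-sequences of ordinals.
\item Suppose $\mu$ is an inaccessible level, $p\in\A$, and $\dot F$ is a $\PP^i$-name for a function from some $\gamma<\mu$ to the ordinals. Then there are $q\leq_\mu p$, $a<\mu$ and a $\PP^i_a$-name $\dot F_0$ such that $q\Vdash^i\dot F=\dot F_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), Lemma \ref{mixing} lets us enter any one of the sets by a $\leq$-extension. Lemma \ref{closure}, with $\mu=\kappa^+$, lets us do so $\kappa$ times.

For (2), first notice that $|\A_a|<\mu$ for $a<\mu$, by induction, and that conditions in $\A_\mu$ have domains of size at most $\mu^-<\mu$. By the $\Delta$-system lemma, among any $\mu$ such conditions there are two which agree on their common domain. Their set-theoretic union extends both. So $\PP^i_\mu$ is $\mu$-c.c.

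Fix $\beta<\gamma$. We build a $\leq_\mu$-decreasing sequence of conditions $p_\zeta$, starting with $p$ and taking unions at limits, together with an antichain of conditions $r_\zeta\leq^ip\res\mu$ in $\PP^i_\mu$. If the antichain built before stage $\zeta$ is not maximal below $p\res\mu$, choose $r\leq^ip\res\mu$ incompatible with all its members, and choose $q_\zeta\leq^ir\concat p_\zeta$ deciding $\dot F(\beta)$. Let $r_\zeta=q_\zeta\res\mu$, and obtain $p_{\zeta+1}$ by applying Lemma \ref{mixing} to $q_\zeta$ and $p_\zeta$.

This process stops before stage $\mu$. A generic filter containing the final condition contains some $r_\zeta$, and hence contains $q_\zeta$. So the value of $\dot F(\beta)$ can be read from the antichain. Repeat the construction successively for all $\beta<\gamma$, and let $q$ be a lower bound. The antichains together have size less than $\mu$, so they lie in some $\A_a$ with $a<\mu$, and they determine the required name.
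\end{proof}

For a sequence of statements $\langle\varphi_\nu\st\nu<\kappa\rangle$, we write
\[p\Vdash_W\varphi_\nu\quad\text{if}\quad\{\nu<\kappa\st p\Vdash^\nu\varphi_\nu\}\in W.\]
This relation persists under $\leq^*$-extension. If $G$ is $\PP^*$-generic, we let
\[Y=\{\xi\st(\exists p\in G)\ p\Vdash_W\xi\in\dot Z_\nu\}\qquad\text{and}\qquad X_a=\bigcup_{p\in G}h^p_a.\]

\begin{lemma}\label{cardinals}
Each $\PP^i$ preserves the inaccessibility of $\Omega$. In an extension $V[G]$ by $\PP^*$ we have $2^\kappa=\kappa^+$, and every cardinal $\lambda\in(\kappa,\Omega)$ is a level or a limit of levels and satisfies $|Y\cap\lambda|=\lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{reduction}(2), every sequence of ordinals of length less than $\Omega$ is added by a forcing of size less than $\Omega$. So $\Omega$ remains inaccessible.

Suppose $a\in(\theta,\theta')$. Every condition omits some coordinate in $[a,a+\theta)$, so by density every ordinal below $a$ occurs as $e_b$ for some $b\in[a,a+\theta)$. Thus $|a|\leq|\theta|$ in $V[G]$. This gives the assertion about which ordinals can be cardinals, and with Lemma \ref{reduction}(1) it gives $2^\kappa=\kappa^+$.

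Finally, for any $\gamma<\theta$ we may raise the height at $\theta$ by $\gamma$ and put the new points into every $z_{\theta,\nu}$. So $Y\cap\theta$ has order type $\theta$ for every level $\theta$.
\end{proof}

\section{Extending results of Rowbottom and Menas}

We now assume in addition that $\kappa$ is a limit of \emph{indestructibly} supercompact cardinals, that is, of cardinals $\delta$ which are supercompact after any $\delta$-directed closed forcing \cite{Laver}. For $\nu<\kappa$, let $\kappa_\nu$ be the least such cardinal above $\nu$. By Lemma \ref{closure}, $\kappa_\nu$ is supercompact after forcing with $\PP^\nu$.

\subsection{Measures in the auxiliary extensions}

Fix an ordinal $\lambda<\Omega$ which is a level or a limit of levels. Working in $V$, we choose a set $\Gamma\subseteq\Theta$ and a successor level $\mu$ as follows. If $\lambda$ is a level, let $\Gamma=\{\lambda\}$ and $\mu=\kappa^+$. Otherwise $\lambda$ is singular. In that case choose an inaccessible level $\mu\in(\cf(\lambda),\lambda)$ and a set $C\subseteq\Theta\cap(\mu,\lambda)$ cofinal in $\lambda$ of order type $\cf(\lambda)$, and let
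\[\Gamma=\{\delta^+\st\delta\leq\lambda\text{ is a limit point of }C\}.\]
In both cases $|\Gamma\times\kappa|<\mu\leq\min\Gamma$.

Suppose $G$ is $\PP^*$-generic and $a\notin\Theta$ is in the domain of some member of $G$. Then $G$ determines the sequence $\langle\dot R_{a,\nu}\st\nu<\kappa\rangle$. We say that $x$ is \emph{accepted at $a$} if $t\Vdash_Wx\in\dot R_{a,\nu}$ for some $t\in G$. Here $t$ can be replaced by $t\res a$. Hence, once the sequence of names is given, acceptance depends only on $G\cap\A_a$.

We say that a set of ordinals $x$ is \emph{$\nu$-small} if $|x|\leq\nu$ and no element of $x$ has cofinality in the interval $(\nu,\kappa)$. Every set of fewer than $\kappa$ ordinals is $\nu$-small for all sufficiently large $\nu<\kappa$.

\begin{lemma}\label{measures}
Suppose $\nu<\kappa$ and $G^\nu$ is $\PP^\nu$-generic. In $V[G^\nu]$ there is a $\kappa_\nu$-complete ultrafilter $U_\nu$ on $P_\kappa(Y\cap\lambda)$ with the following properties.
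\begin{enumerate}
\item[(a)] Each $\xi\in Y\cap Z_\nu\cap\lambda$ belongs to $U_\nu$-almost all $y$.
\item[(b)] Suppose $R$ is a family of $\nu$-small subsets of $\lambda$ and $A_x\in U_\nu$ for all $x\in R$. Then $U_\nu$-almost all $y$ belong to $A_x$ for every $x\in R$ with $x\subseteq y$.
\item[(c)] Suppose $q\in G^\nu$ and $g:\Gamma\to\dom(q)$ is in $V$. Suppose that for each $\theta\in\Gamma$ we have $g(\theta)\in(\theta,\theta')$ and $\dot h^q_{g(\theta)}=\emptyset$, and that every member of $S_\theta\cap P_\kappa(Y\cap\lambda)$ is accepted at $g(\theta)$. Let $X=\bigcup_{\theta\in\Gamma}X_{g(\theta)}$. Then for $U_\nu$-almost all $y$ we have $y\in X$, and $x\subseteq^*Z_\nu$ for every $x\in X$ with $x\subsetneq y$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $V[G^\nu]$, take an $\Omega$-supercompactness embedding with critical point $\kappa_\nu$, and let $j:V\to M$ be its restriction to $V$. Thus $j(\nu)=\nu$ and $j(\kappa)>j(\kappa_\nu)>\Omega$. The target of the original embedding is an extension of $M$ by the $j(\kappa)$-directed closed forcing $j(\PP^\nu)$. Therefore $M$ is closed under $\Omega$-sequences in $V[G^\nu]$. We will lift $j$ again, using a strengthening of Silver's master condition.

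Since $|\A|=\Omega$, we have $j[G^\nu]\in M$. Let $u$ be its union, so that $u\leq^\nu j(p)$ for all $p\in G^\nu$ by Lemma \ref{closure}. By density, $f^u(j(\eta))=\sup j[\eta]$ for every level $\eta$. Define
\[m=\{\sup j[\eta]\st\eta\in\Theta\land\eta\leq\lambda\}\qquad\text{and}\qquad s=j[Y\cap Z_\nu\cap\lambda]\cup m.\]
Then $s\in M$, every nonempty final segment of $s$ meets $m$, and
\begin{equation}\label{seed}
s\cap D^u=s\setminus m=j[Y\cap Z_\nu\cap\lambda].
\end{equation}
Let $\theta^*$ be the level such that $s\in S_{\theta^*}$ in $M$. If $\lambda$ is a level, then $\theta^*=j(\lambda)$. Otherwise $\theta^*$ is the successor in $M$ of $\sup j[\lambda]$, which is a limit point of $j(C)$. In either case $\theta^*\in j(\Gamma)$. Let $T$ be the set of all $b\in\dom(u)$ which lie strictly between $\theta^*$ and the next level of $M$, and which have the form $j(g)(\theta^*)$ for some $g:\Gamma\to\Omega$ in $V$. Then $|T|\leq\Omega$, so $T\in M$.

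Working in $M$, we modify $u$ to a condition $w$ as follows. For each level $\eta\leq\lambda$, raise the height at $j(\eta)$ by one. Put the new point $\sup j[\eta]$ into $z_{j(\eta),\rho}$ for every $\rho<j(\kappa)$ except $\rho=\nu$. For $b\in T$, let $\dot h^w_b$ name $h^u_b\cup\{s\}$ if $s$ is accepted at $b$ with respect to $\langle\dot R^u_{b,\rho}\st\rho<j(\kappa)\rangle$, and $h^u_b$ otherwise. Notice that $s\subseteq D^w=D^u\cup m$.

Let us show that $w$ and $u$ have a common $\leq^\nu$-extension. For each $b\in T$ in turn, apply Lemma \ref{reduction}(1) in $M$ to the restriction to $b$, taking unions at limit stages. This gives a $v\leq w$ such that, for all $b\in T$ and $\rho<j(\kappa)$, the condition $v\res b$ decides the statement $s\in\dot R^u_{b,\rho}$ with respect to $\Vdash^\rho$. Since $|T|<j(\kappa)$, there is a $B\in j(W)$ such that, for each $b\in T$, the decision is the same for all $\rho\in B$.

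We claim that $B\cup\{\nu\}\subseteq E(v,u)$. Since $v\leq w$, the only point to check is that clauses (2) and (3) hold for $x=s$ at coordinates $b\in T$, in the case that $s\in h^w_b\setminus h^u_b$. Clause (2) holds because $s\subseteq D^v$ and $s\not\subseteq^*D^u$. Clause (3) holds at $\nu$ because $v\res b\Vdash^\nu m\cap\dot Z_\nu=\emptyset$, so that $s\not\subseteq^*Z_\nu$. Now consider $\rho\in B$. If the decisions on $B$ are positive, then $v\res b\Vdash^\rho s\in\dot R^u_{b,\rho}$, as required. If they are negative, then $v\res b$ forces that $s$ is not accepted at $b$, so $h^w_b=h^u_b$. This proves the claim, and so $v\leq^\nu u$.

Let $K$ be $j(\PP^\nu)$-generic over $V[G^\nu]$ with $v\in K$. Then $u,w\in K$ and $j[G^\nu]\subseteq K$, so $j$ lifts to $j:V[G^\nu]\to M[K]$. Since $w\in K$ we have $m\subseteq j(Y)$, and hence $s\in j(P_\kappa(Y\cap\lambda))$. Let
\[U_\nu=\{A\in V[G^\nu]\st A\subseteq P_\kappa(Y\cap\lambda)\land s\in j(A)\}.\]
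By the closure of $M$, forcing with $j(\PP^\nu)$ adds no $\Omega$-sequences to $V[G^\nu]$. So $U_\nu\in V[G^\nu]$, and it is a $\kappa_\nu$-complete ultrafilter there. Property (a) is immediate.

For (b), suppose $x\in j(R)$ and $x\subseteq s$. Each element of $m$ has cofinality in $(\kappa,\Omega)\subseteq(\nu,j(\kappa))$, so $x\cap m=\emptyset$. Since $|x|\leq\nu<\kappa_\nu$, it follows that $x=j(\bar x)$ for some $\bar x\in R$. Then $s\in j(A_{\bar x})$, and this set is the entry at $x$ of the image of the given sequence.

For (c), let $b=j(g)(\theta^*)$. Then $b\in\dom(j(q))\subseteq\dom(u)$, so $b\in T$. By elementarity $s$ is accepted at $b$. Hence $s\in h^w_b\subseteq j(X)$. Now suppose $x\in j(X)$ and $x\subsetneq s$. There are a $c$ in the range of $j(g)$ and a $t\leq^\nu w$ in $K$ with $x\in h^t_c$. Since $c\in\dom(w)$ and $x\subseteq D^w$, clause (2) implies that $x\in h^w_c$. Since $x\neq s$, we have $x\in h^u_c$. But $u\leq^\nu j(q)$ and $h^{j(q)}_c=\emptyset$, so clause (2) gives $x\subseteq^*D^u$. By \eqref{seed}, $x\subseteq^*j(Z_\nu)$.
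\end{proof}

\subsection{Selective measures on every $P_\kappa\lambda$}

\begin{theorem}\label{main}
Suppose $\kappa$ is a measurable limit of indestructibly supercompact cardinals and $\Omega$ is the least inaccessible limit of inaccessible cardinals above $\kappa$. There is a $\kappa$-directed closed forcing which adds no $\kappa$-sequences of ordinals, preserves the inaccessibility of $\Omega$, and forces that $2^\kappa=\kappa^+$ and that $P_\kappa\lambda$ carries a selective fine measure for every cardinal $\lambda\in[\kappa,\Omega)$.
\end{theorem}

\begin{proof}
Let $G$ be $\PP^*$-generic. By Lemmas \ref{closure}, \ref{reduction} and \ref{cardinals}, only the existence of the measures remains to be shown. For $\lambda=\kappa$ we use $W$, which is still a normal measure, viewed as a measure on $P_\kappa\kappa$ concentrating on ordinals. Suppose $\lambda\in(\kappa,\Omega)$ is a cardinal of $V[G]$. By Lemma \ref{cardinals}, it is a level or a limit of levels, and it suffices to find a selective fine measure on $P_\kappa(Y\cap\lambda)$.

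In $V$, fix $\Gamma$ and $\mu$ as above, and $\PP^\nu$-names $\dot U_\nu$ for ultrafilters as in Lemma \ref{measures}. Letting $\dot A$ range over $\PP^*$-names for subsets of $P_\kappa(Y\cap\lambda)$, define
\[U=\{\dot A^G\st(\exists p\in G)\ p\Vdash_W\dot A\in\dot U_\nu\}.\]
Whatever $p$ forces in $\PP^*$, it also forces about $V[G]$ in each $\PP^\nu$. Hence membership in $U$ does not depend on the choice of name, and $U$ is a proper filter. Given fewer than $\kappa$ names $\dot A_\beta$, Lemma \ref{reduction}(1) provides a $p\in G$ which decides $\dot A_\beta\in\dot U_\nu$ in $\PP^\nu$ for all $\beta$ and $\nu$. Since $W$ is a $\kappa$-complete ultrafilter and $\dot U_\nu$ names a $\kappa_\nu$-complete ultrafilter with $\kappa_\nu>\nu$, it follows that $U$ is a $\kappa$-complete ultrafilter. It is fine by Lemma \ref{measures}(a) and the definition of $Y$.

For selectivity, suppose $p$ forces in $\PP^*$ that $\langle\dot A_x\st x\in P_\kappa(\dot Y\cap\lambda)\rangle$ is a sequence of members of $\dot U$. It suffices to find a $q\leq p$ forcing that there is a suitable $H$. For $\nu<\kappa$, let $\dot R_\nu$ be a $\PP^\nu$-name for
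\[R_\nu=\{x\in P_\kappa(Y\cap\lambda)\st x\text{ is $\nu$-small and }A_x\in U_\nu\}.\]
For each $(\theta,\nu)\in\Gamma\times\kappa$ in turn, apply Lemma \ref{reduction}(2), at the level $\theta'$, to the characteristic function of $\dot R_\nu\cap S_\theta$. Each step is a $\leq_\mu$-extension and there are fewer than $\mu$ steps. By Lemma \ref{closure} we obtain a single $q_0\leq p$, ordinals $a_{\theta,\nu}<\theta'$ and $\PP^\nu_{a_{\theta,\nu}}$-names $\dot Q_{\theta,\nu}$ for subsets of $S_\theta$ such that
\[q_0\Vdash^\nu\dot R_\nu\cap S_\theta=\dot Q_{\theta,\nu}\qquad\text{for all }(\theta,\nu)\in\Gamma\times\kappa.\]
For $\theta\in\Gamma$, choose $g(\theta)\in(\theta,\theta')\setminus\dom(q_0)$ above all the $a_{\theta,\nu}$. Let $q\leq q_0$ be obtained by adding these coordinates, with
\[e^q_{g(\theta)}=0,\qquad\dot h^q_{g(\theta)}=\emptyset\qquad\text{and}\qquad\dot R^q_{g(\theta),\nu}=\dot Q_{\theta,\nu}.\]

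The condition $q$ forces in $\PP^*$ that each $x\in S_\theta\cap P_\kappa(Y\cap\lambda)$, for $\theta\in\Gamma$, is accepted at $g(\theta)$. Indeed, in any generic filter containing $q$ there is a $t\leq^*q$ which forces $x\subseteq\dot Y$ and satisfies $t\Vdash_W\dot A_x\in\dot U_\nu$. For $W$-almost all $\nu$, the set $x$ is $\nu$-small and $t\leq^\nu q_0$. Therefore $t\Vdash_Wx\in\dot Q_{\theta,\nu}$.

Let $\dot H$ be a $\PP^*$-name for
\[H=\{y\in X\cap P_\kappa(Y\cap\lambda)\st(\forall x\in X)\,(x\subsetneq y\rightarrow y\in A_x)\},\quad\text{where }X=\bigcup_{\theta\in\Gamma}X_{g(\theta)}.\]
We show that $q\Vdash^\nu\dot H\in\dot U_\nu$ for every $\nu<\kappa$. Let $G^\nu$ be $\PP^\nu$-generic with $q\in G^\nu$. Each $x\in X$ belongs to $h^t_{g(\theta)}\setminus h^q_{g(\theta)}$ for some $\theta\in\Gamma$ and some $t\leq^\nu q$ in $G^\nu$. So, by clause (3), every $x\in X$ with $x\subseteq^*Z_\nu$ belongs to $R_\nu$. By Lemma \ref{measures}(c), for $U_\nu$-almost all $y$ we have $y\in X$, and every $x\in X$ with $x\subsetneq y$ belongs to $R_\nu$. By Lemma \ref{measures}(b), $U_\nu$-almost all $y$ belong to $A_x$ for all $x\in R_\nu$ with $x\subseteq y$. Thus $H\in U_\nu$.

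It follows that $q\Vdash^*\dot H\in\dot U$, and $H$ is as required for selectivity.
\end{proof}

To arrange the hypothesis of Theorem \ref{main}, we use a theorem of Apter \cite{Apter}: every model of $\ZFC$ has a forcing extension in which all supercompact cardinals of the ground model are indestructibly supercompact.

\begin{corollary}\label{maincor}
If the existence of a supercompact limit of supercompact cardinals is consistent with $\ZFC$, then so is the existence of a cardinal $\kappa$ with the following properties.
\begin{enumerate}
\item For every $\lambda\geq\kappa$ there is a fine measure $U$ on $P_\kappa\lambda$ such that every function $F:[P_\kappa\lambda]^{<\omega}_\subsetneq\to\gamma$ with $\gamma<\kappa$ has a homogeneous set in $U$. In particular, for every $\lambda\geq\kappa$, $\Part(\kappa,\lambda)$ holds and $P_\kappa\lambda\notin\Ram(I_{\kappa,\lambda})$.
\item $\kappa$ is not $\kappa^+$-supercompact.
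\item $P_\kappa\lambda\in\Ram_\prec(I_{\kappa,\lambda})$ for every $\lambda\geq2^{\kappa^+}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Apter's theorem we may assume that some supercompact $\delta$ is a limit of the class $\mathcal K$ of indestructibly supercompact cardinals. Let $\kappa$ be the least measurable limit of $\mathcal K$. We use the following observation of Menas \cite{Menas75}: if $\sigma$ is $2^\sigma$-supercompact and $L$ is unbounded in $\sigma$, then $\sigma$ is a measurable limit of the image of $L$ in the ultrapower, and so $L$ has a measurable limit point below $\sigma$. In particular $\kappa<\delta$, so $\Omega$ exists.

Let $V[G]$ be given by Theorem \ref{main}. Then $V[G]_\Omega$ is a model of $\ZFC$, and (1) holds there by Proposition \ref{rowbottom}. Since $V_{\kappa+1}$ is unchanged, $\mathcal K\cap\kappa$ still has no measurable limit point below $\kappa$. As $2^\kappa=\kappa^+$, the observation above gives (2). Finally, (3) follows from (2) and Proposition \ref{magidor}.
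\end{proof}

Our construction uses supercompact cardinals cofinally below $\kappa$, and it collapses many cardinals above $\kappa$. We do not know whether the conclusion of Corollary \ref{maincor} can be obtained from a single supercompact cardinal, or whether the cardinal $\kappa$ in that corollary can be the least measurable cardinal.

\end{document}
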